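\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{fhthm}{Fish--Hofer Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfp}{\mathbf{p}}
\DeclareMathOperator{\dist}{dist}

\title[Stokes' theorem and energy surfaces]{Stokes' theorem and invariant sets of three-dimensional energy surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a compact, connected, regular level set of a smooth function on $\bR^4$. Prasad proved that the Hamiltonian flow on $Y$ has infinitely many proper compact invariant subsets, which together are dense. We give a short proof. The original argument rests on a local area bound for holomorphic curves that comes from the Fish--Hofer theory of feral curves. We replace it by an integration by parts and a count of intersections with closed orbits on neighboring levels. The same method gives Prasad's global Le Calvez--Yoccoz property for almost every level.
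\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and statement of main results}

Give $\bR^4$ its standard symplectic form $\Omega$. A smooth function $H$ determines a vector field $X_H$ by
\[
\Omega(X_H,-)=-dH,
\]
and this vector field is tangent to the level sets of $H$. Our subject is its flow on a compact regular level set, which need not be of contact type.

\subsubsection{Dense existence of compact invariant sets}

Herman \cite{Her98} asked whether every orbit on such a level set can be dense. Fish and Hofer developed their theory of feral curves to answer him in dimension four.

\begin{fhthm}[\cite{FH23}]
Every non-empty compact regular level set of a smooth function $H:\bR^4\to\bR$ has a compact invariant subset that is neither empty nor the whole level set.
\end{fhthm}

Prasad then showed that these subsets are plentiful. The purpose of this article is to give a simpler proof of his theorem.

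\begin{thm}[{Prasad \cite[Theorem 1]{Pra24}}]\label{thm:main}
Suppose that $Y$ is a compact, connected, regular level set of a smooth function $H:\bR^4\to\bR$. Then $Y$ is a Hausdorff limit of proper compact $X_H$-invariant subsets. In particular, there are infinitely many distinct such subsets, and their union is dense in $Y$.
\end{thm}

The proof applies without change to each component of a disconnected compact regular level set.

\subsubsection{A global Le Calvez--Yoccoz property}

A compact invariant set $\Lambda$ is \emph{locally maximal} if it contains every compact invariant set lying in some neighborhood of $\Lambda$. The next result is modeled on theorems of Le Calvez--Yoccoz \cite{LCY97}, Franks \cite{Fra99} and Salazar \cite{Sal06} about homeomorphisms of the sphere. It follows quickly from one of the steps toward Theorem~\ref{thm:main}.

\begin{thm}[{Prasad \cite[Theorem 2]{Pra24}}]\label{thm:lcy}
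Suppose that $H:\bR^4\to\bR$ is smooth. For almost every regular value $s$ with $H^{-1}(s)$ compact, no proper compact invariant subset of $H^{-1}(s)$ that contains all closed orbits of that level is locally maximal in $H^{-1}(s)$.
\end{thm}

The article \cite{Pra24} also has two multiplicity results for closed orbits. One is deduced there from Theorem~\ref{thm:lcy}. We do not revisit either of them.

\subsection{Comments on the proofs}

\subsubsection{The original argument}

Prasad places $Y$ in $\CP$ and stretches the neck along it. A holomorphic curve of degree $d$ can be made to pass through about $d^2/2$ points, while its action is $O(d)$. So some slices of the curve have small action and pass through many prescribed points. One must then show that such slices are close to invariant sets, and that enough of the resulting sets are proper.

The obstacle is that the slices have no area bound. In \cite{Pra24} both steps rely on the connected-local area bound of Cristofaro-Gardiner--Prasad \cite{CGP24}, which builds on the estimates of \cite{FH23}. That bound depends on the Euler characteristic, so the topology of the slices has to be controlled along with their action.

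\subsubsection{The present argument}

We keep the curves of high degree and make two changes, which together remove the local area bound.

The first concerns invariance. Measure the mass of a curve against the square of a bump function, and move the bump along the flow. By Stokes' theorem, the mass $\mu(t)$ satisfies
\[
|\mu'|\le \text{const}\cdot(\mu+\text{action}).
\]
Neither the total area nor the topology appears. Hence a curve of small action that passes through a point must pass near the later points on its orbit. This is Proposition~\ref{prop:invariance}.

The second concerns properness. We stretch along all levels near $Y$ at once. At almost every level, a subsequence of the slices then has bounded area and converges to cylinders over closed orbits. We count intersections with these cylinders, and only afterwards let the level approach $Y$. At that stage the cylinders consist of explicit holomorphic disks, and their area no longer matters. This is Proposition~\ref{prop:proper}.

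The intermediate value theorem joins the two parts (Proposition~\ref{prop:ivt}). It takes the place of the almost cylinders and connected limit sets of \cite{Pra24}.

\subsubsection{Comparisons to other works}

The comparison of $d^2$ with $d$, and the use of connectedness along the neck, are Prasad's ideas \cite{Pra24}. Stretching along an interval of levels to find closed orbits on almost all of them is due to Fish--Hofer \cite{FH22}. Prasad uses it for Theorem~\ref{thm:lcy} but not for Theorem~\ref{thm:main}. The idea of proving properness by intersecting with lines that have a lowest point in the neck comes from \cite{FH23}, as does the area bound for those lines.

Under a bound on the Euler characteristic, Proposition~\ref{prop:invariance} is essentially the compactness theorem of \cite{CGP24}, a relative of the crossing energy theorem of Ginzburg--G\"urel \cite{GG14}. Invariant \emph{measures} were extracted from curves of large area in \cite{Pra23}. Squaring a cutoff to absorb an error term is the familiar device from Caccioppoli's inequality. To our knowledge, the two changes described above are new.

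No result from these papers is assumed. We quote four general facts about holomorphic curves: Gromov's existence theorem in $\CP$, positivity of intersections, monotonicity, and compactness for curves of bounded area and genus. All four are also inputs to \cite{Pra24}.

\subsection{Remarks}

\subsubsection{Degree one}

The Fish--Hofer theorem needs only part of the argument. Apply Lemma~\ref{lem:orbits} to lines that cross the neck. This gives non-empty unions of closed orbits on levels tending to $Y$, and any Hausdorff limit of them is proper by Proposition~\ref{prop:proper}.

\subsubsection{Higher dimensions}

The proof of Proposition~\ref{prop:invariance} works for framed Hamiltonian structures in every dimension. It shows that the limit sets in \cite{CGP24} are invariant without the Euler characteristic hypothesis, a possibility raised in that paper. Propositions~\ref{prop:ivt} and \ref{prop:proper} do use dimension four.

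\subsection{Outline of article}

The quoted results and the neck stretching construction are in \S\ref{sec:prelim}. We prove Theorem~\ref{thm:main} in \S\ref{sec:dense} and Theorem~\ref{thm:lcy} in \S\ref{sec:lcy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Hausdorff topology}

For a manifold $M$, let $\cK(M)$ be the set of its closed subsets, including the empty set. We write $\Xi_n\to\Xi$ if every point of $\Xi$ is a limit of points $x_n\in\Xi_n$, and every compact set that misses $\Xi$ misses $\Xi_n$ for large $n$. This makes $\cK(M)$ compact and metrizable \cite[Corollary 2.2]{McM96}. For non-empty subsets of a compact $M$, it is convergence in the Hausdorff distance.

\subsection{Holomorphic curve basics}

A \emph{curve} in an almost-complex manifold is a proper holomorphic map from a Riemann surface without boundary that is non-constant on each component. The domain may be disconnected or empty, and its genus is the sum of the genera of its components. We use one letter for a curve and its image. Integrals are taken over the domain.

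Normalize the Fubini--Study form $\Omega$ on $\CP$ so that a projective line has area $1$. The \emph{degree} of a closed curve $C$ is $\int_C\Omega$. A \emph{line} is an embedded holomorphic sphere of degree one.

\begin{prop}[Existence]\label{prop:gromov}
Let $J$ be an $\Omega$-compatible almost-complex structure on $\CP$.
\begin{enumerate}[(a)]
\item Two distinct points lie on a unique line, which depends continuously on them.
\item For each $d\ge1$, any set of at most $d(d+3)/2$ points lies on a closed curve of degree $d$ and genus at most $(d-1)(d-2)/2$.
\end{enumerate}
\end{prop}

Both parts go back to Gromov \cite{Gro85}; for (a) see also \cite{Sik04}. For generic $J$ and generic points, (b) expresses the non-vanishing of the Gromov invariant of $\CP$ in degree $d$ \cite{Tau96, McD97}. Gromov compactness extends it to all $J$ and all points.

\begin{prop}[Positivity of intersections {\cite{McD91}, \cite[\S2.4 and Appendix E]{MS12}}]\label{prop:positivity}
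The following hold in an almost-complex $4$-manifold.
\begin{enumerate}[(a)]
\item If $u$ is a curve and $\Delta$ is an embedded open holomorphic disk, then $u$ maps a neighborhood of any non-isolated point of $u^{-1}(\Delta)$ into $\Delta$.
\item An isolated intersection of two curves has positive local intersection number.
\end{enumerate}
In particular, a line in $\CP$ that meets a closed curve of degree $d$ in more than $d$ points is contained in that curve.
\end{prop}

\subsection{Neck stretching}\label{subsec:neck}

Let $Y$ be a compact component of a level set of $H$, with $dH\neq0$ along $Y$. Subtract a constant so that $H=0$ on $Y$.

\subsubsection{The collar}

After multiplying $\Omega$ by a constant, which only changes the speed of the flow, we identify a ball containing $Y$ symplectically with the complement of a projective line $D\subset\CP$. Let $J_0$ be the standard complex structure on $\CP$, and take gradients in the Fubini--Study metric. Near $Y$ define
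\[
X=X_H=J_0\nabla H,\qquad V=\frac{\nabla H}{|\nabla H|^2},\qquad \lambda=\Omega(V,-),\qquad \omega=\Omega-dH\wedge\lambda .
\]
Then $dH(V)=\lambda(X)=1$ and $dH(X)=\lambda(V)=0$, and both $V$ and $X$ lie in the kernel of $\omega$. The plane field $\xi=\ker dH\cap\ker\lambda$ is $J_0$-invariant and $\Omega$-orthogonal to $V$ and $X$.

For small $\delta>0$, the flow of $V$ identifies a neighborhood of $Y$ in $\CP\setminus D$ with a collar $[-3\delta,3\delta]\times Y$ on which $H(s,y)=s$. Let $X_s$ be the vector field on $Y$ given by $X$ on $\{s\}\times Y$. Since $Y$ separates $\CP$, we may redefine $H$ outside the collar to be $3\delta$ on one side and $-3\delta$ on the other, obtaining a continuous function on $\CP$. By changing the sign of $H$ at the outset if necessary, we arrange that $H=3\delta$ on $D$.

\subsubsection{Almost-complex structures}

For each integer $k\ge4/\delta$, choose a smooth positive function $\varphi_k$ on the collar that equals $k$ where $|s|\le2\delta$ and equals $|\nabla H|^{-2}$ near the boundary. Let $J_k$ agree with $J_0$ on $\xi$ and outside the collar, and set $J_kV=\varphi_kX$ on the collar. It is $\Omega$-compatible because $\xi$ is $\Omega$-orthogonal to $V$ and $X$. Note that $D$ is a line for every $J_k$.

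\subsubsection{Slices}

For $0<r\le4$ put $Z_r=(-r,r)\times Y$, with first coordinate $a$. For $|s|\le\delta$, pull back $X$, $\xi$, $\lambda$, $\omega$ and $J_k$ to $[-4,4]\times Y$ by
\[
\iota_{s,k}(a,y)=(s+a/k,\,y).
\]
We denote the results by $X,\xi,\lambda,\omega,J$. They satisfy
\begin{equation}\label{eq:omega}
J\partial_a=X,\qquad \iota_{s,k}^*\Omega=k^{-1}da\wedge\lambda+\omega .
\end{equation}
At height $a$, the objects $X$, $\xi$, $\lambda$, $\omega$ and $J|_\xi$ are those of the level $s+a/k$. So they and $J$ are also defined for $k=\infty$. They depend continuously, in the $C^\infty$ topology, on the parameter $(s,k)$, which now ranges over a compact set.

An \emph{$(s,k)$-curve} is a curve in some $Z_r$ for the structure with parameter $(s,k)$. For example, if $C$ is a closed $J_k$-holomorphic curve, then its \emph{slice}
\[
C[s]=\iota_{s,k}^{-1}(C)\cap Z_4
\]
is an $(s,k)$-curve.

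We use the metric $|v|^2=(da\wedge\lambda+\omega)(v,Jv)$. If $v=v'+v''$ with $v'\in\operatorname{Span}(\partial_a,X)$ and $v''\in\xi$, then
\begin{equation}\label{eq:split}
(da\wedge\lambda)(v,Jv)=|v'|^2,\qquad \omega(v,Jv)=|v''|^2 .
\end{equation}
Thus both forms are non-negative on an $(s,k)$-curve $C$, and their sum is its area form. The \emph{action} of $C$ is $\cA(C)=\int_C\omega$. By compactness there is a constant $K>0$, independent of $(s,k)$, such that
\begin{equation}\label{eq:K}
|d\lambda(v,Jv)|\le K|v|^2 .
\end{equation}

\subsection{Monotonicity and compactness}

The next two results hold in general almost-Hermitian manifolds. We state them for the structures just defined.

\begin{prop}[Monotonicity {\cite[Proposition 3.4]{Fis11}}]\label{prop:mono}
Let $Q\subset U\subset Z_r$ with $Q$ compact and $U$ open. There is a constant $c>0$, independent of $(s,k)$, such that every $(s,k)$-curve in $Z_r$ that meets $Q$ has area at least $c$ in $U$.
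\end{prop}

\begin{prop}[Compactness {\cite[Theorem A]{Fis11}}]\label{prop:compact}
Let $r\in\{2,3\}$ and $(s_n,k_n)\to(s,\infty)$. Let $C_n$ be $(s_n,k_n)$-curves in $Z_r$ with uniformly bounded area and genus. Then a subsequence Gromov converges in $Z_{r-1}$ to an $(s,\infty)$-curve that obeys the same bounds.
\end{prop}

To match the formulation in \cite{Fis11}, cut the curves at heights $\pm b$, where $b\in(r-1,r)$ and $\pm b$ are regular values of $a$ on every $C_n$. In the limit we separate the nodes and discard constant components; by monotonicity this does not change the image. We use two features of Gromov convergence. The images converge in $\cK(Z_{r-1})$. Also, away from finitely many points of the target (the images of the nodes), the maps converge smoothly after reparameterization. The following consequence is standard.

\begin{lem}\label{lem:persist}
Suppose that $C_n\to C$ and $C_n'\to C'$ in the Gromov sense near an isolated point $x$ of $C\cap C'$. Then each neighborhood of $x$ meets $C_n\cap C_n'$ for large $n$.
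\end{lem}

\begin{proof}
Take a small closed ball $U$ about $x$ that contains no other point of $C\cap C'$. By Sard's theorem we may assume that $\partial U$ is transverse to both curves and avoids the images of the nodes. The curves cut out disjoint $1$-cycles in $\partial U$. Their linking number is the local intersection number at $x$, so it is positive. For large $n$, the cycles cut out by $C_n$ and $C_n'$ are close to these and have the same linking number. They therefore cannot bound disjoint chains in $U$.
\end{proof}

\section{Dense existence of compact invariant sets}\label{sec:dense}

We work in the setting of \S\ref{subsec:neck}. For $\Lambda\subseteq Y$, write $\widehat\Lambda=(-2,2)\times\Lambda$.

\subsection{Three propositions}

The first proposition produces invariant sets. It assumes no bound on area or genus.

\begin{prop}\label{prop:invariance}
Let $(s_n,k_n)\to(s,\infty)$, and let $C_n$ be $(s_n,k_n)$-curves in $Z_r$ with $\cA(C_n)\to0$. If $C_n\to\Xi$ in $\cK(Z_r)$, then $\Xi=(-r,r)\times\Lambda$ for a compact $X_s$-invariant set $\Lambda\subseteq Y$.
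\end{prop}

The other two concern the closed orbits detected by curves of a fixed degree. A \emph{$d$-sequence} is a sequence $\{C_k\}$, indexed by an infinite set of integers $k\ge4/\delta$, where the $C_k$ are closed $J_k$-holomorphic curves of degree $d$ and uniformly bounded genus. Let $\cO_d(s)$ be the collection of finite, possibly empty, unions $\Gamma$ of closed orbits of $X_s$ with the following property: for some $d$-sequence, the slices $C_k[s]$ Gromov converge in $Z_2$ to a curve with image $\widehat\Gamma$.

Call $s$ an \emph{essential point} of a set $\cB\subseteq\bR$ if every neighborhood of $s$ meets $\cB$ in a set that is not Lebesgue null. We do not assume that $\cB$ is measurable. The inessential points of $\cB$ are covered by countably many intervals that meet $\cB$ in null sets. Hence a non-null set contains infinitely many of its essential points.

\begin{prop}\label{prop:ivt}
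Let $F:\cK(Z_2)\to\bR$ be continuous and let $s_*\in[-\delta,\delta]$. Assume that:
\begin{enumerate}[(i)]
\item There is a non-empty finite set $\bfp\subset Y$ such that $F(\Xi)>0$ whenever $\{0\}\times\bfp\subseteq\Xi$.
\item For every $d\ge1$, the level $s_*$ is an essential point of
\[
\cB_d=\{s\in[-\delta,\delta] : F(\widehat\Gamma)<0\text{ for all }\Gamma\in\cO_d(s)\}.
\]
\end{enumerate}
Then $F(\widehat\Lambda)=0$ for some compact $X_{s_*}$-invariant set $\Lambda\subseteq Y$.
\end{prop}

\begin{prop}\label{prop:proper}
Fix $d\ge1$. If $s_n\to0$ and $\Gamma_n\in\cO_d(s_n)$, then $\Gamma_n$ does not converge to $Y$ in $\cK(Y)$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

We deduce the theorem now and prove the propositions in \S\ref{subsec:invariance}--\ref{subsec:proper}.

\begin{proof}
Fix a Riemannian metric on $Y$ and use the product metric on $Z_2$. The function
\[
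\rho(\Xi)=\max_{y\in Y}\,\min\{1,\dist((0,y),\Xi)\}
\]
is continuous on $\cK(Z_2)$. For compact $\Lambda\subseteq Y$, the number $\rho(\widehat\Lambda)$ is the Hausdorff distance from $\Lambda$ to $Y$, truncated at $1$. Given $\epsilon\in(0,1)$, we will find a compact $X_0$-invariant set $\Lambda$ with
\begin{equation}\label{eq:goal}
0<\rho(\widehat\Lambda)\le\epsilon .
\end{equation}

Take $F=\epsilon-\rho$ and $s_*=0$. Any finite $\epsilon/2$-dense set $\bfp$ satisfies hypothesis (i) of Proposition~\ref{prop:ivt}. If (ii) holds as well, that proposition gives an invariant set with $\rho(\widehat\Lambda)=\epsilon$.

If (ii) fails, then for some $d$ the set $\cB_d$ is null near $0$. So there are levels $s_n\to0$ and sets $\Gamma_n\in\cO_d(s_n)$ with $\rho(\widehat\Gamma_n)\le\epsilon$. A subsequence of the $\Gamma_n$ converges to a compact set $\Lambda$ with $\rho(\widehat\Lambda)\le\epsilon$. This set is $X_0$-invariant because $X_{s_n}\to X_0$, and it differs from $Y$ by Proposition~\ref{prop:proper}. Again \eqref{eq:goal} holds.

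Letting $\epsilon\to0$ gives proper compact invariant sets that converge to $Y$, so their union is dense. Infinitely many of them are distinct, since their distances to $Y$ are positive and tend to zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:invariance}}\label{subsec:invariance}

\begin{proof}
Let $(W,\theta)$ be one of the pairs $(\partial_a,\lambda)$ and $(X,-da)$, formed with the parameter $(s_n,k_n)$. The local flows $\psi_n^t$ of $W$ converge smoothly to the corresponding local flow $\psi^t$ for $(s,\infty)$. It suffices to show that, for both pairs, $\psi^t$ preserves $\Xi$. Suppose instead that $x\in\Xi$ and $\psi^T(x)\in Z_r\setminus\Xi$. Below, $t$ lies between $0$ and $T$, and $n$ is large.

\smallskip
\noindent\textbf{Step 1:} We define a moving mass. Choose a smooth function $h:Z_r\to[0,1]$ that equals $1$ near $x$, and put $h_t=h\circ\psi_n^{-t}$. If the support of $h$ is small enough, then all the $h_t$ are supported in one compact subset of $Z_r$, and $h_T$ vanishes on $C_n$. Moreover $|dh_t|\le M$ for a constant $M$ independent of $n$ and $t$. Set
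\[
\mu_n(t)=\int_{C_n}h_t^2\,da\wedge\lambda .
\]
This is finite because $C_n$ is proper, and $\mu_n(T)=0$.

\smallskip
\noindent\textbf{Step 2:} We show that
\begin{equation}\label{eq:ode}
|\mu_n'(t)|\le(2M+K)\big(\mu_n(t)+\cA(C_n)\big).
\end{equation}
Write $dh_t=(\partial_ah_t)\,da+(Xh_t)\,\lambda+\beta$, so that $\beta(v)=dh_t(v'')$. For either pair $(W,\theta)$,
\[
d(h_t^2\theta)=2h_t(Wh_t)\,da\wedge\lambda+2h_t\,\beta\wedge\theta+h_t^2\,d\theta .
\]
The left side integrates to zero over $C_n$ by Stokes' theorem. Since $\partial_th_t=-Wh_t$, we obtain
\[
\mu_n'(t)=\int_{C_n}\big(2h_t\,\beta\wedge\theta+h_t^2\,d\theta\big).
\]
On each of $v$ and $Jv$, the form $\theta$ is bounded by $|v'|$ and the form $\beta$ by $M|v''|$. Together with \eqref{eq:K} and $h_t\le1$, this gives
\begin{align*}
|2h_t(\beta\wedge\theta)(v,Jv)|&\le4Mh_t|v'||v''|\le2M\big(h_t^2|v'|^2+|v''|^2\big),\\
|h_t^2\,d\theta(v,Jv)|&\le K\big(h_t^2|v'|^2+|v''|^2\big).
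\end{align*}
Integrating and using \eqref{eq:split} proves \eqref{eq:ode}.

\smallskip
\noindent\textbf{Step 3:} We compare with monotonicity. By \eqref{eq:ode}, Gr\"onwall's inequality and $\mu_n(T)=0$,
\[
\mu_n(0)+\cA(C_n)\le e^{(2M+K)|T|}\cA(C_n)\longrightarrow0 .
\]
The left side is at least the area of $C_n$ in the neighborhood of $x$ where $h=1$. But the curves $C_n$ contain points converging to $x$, so this contradicts Proposition~\ref{prop:mono}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ivt}}

\subsubsection{Closed orbits on almost every level}

The following lemma is a form of the observation behind \cite{FH22}.

\begin{lem}\label{lem:orbits}
Let $\{C_k\}$ be a $d$-sequence. For almost every $s\in[-\delta,\delta]$, a subsequence of the sets $C_k[s]\cap Z_2$ converges to $\widehat\Gamma$ for some $\Gamma\in\cO_d(s)$.
\end{lem}

\begin{proof}
By \eqref{eq:omega},
\[
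e_k(s):=k\int_{C_k\cap\{|H-s|<4/k\}}\Omega=\int_{C_k[s]}da\wedge\lambda+k\,\cA(C_k[s]).
\]
Fubini's theorem gives $\int_{-\delta}^{\delta}e_k(s)\,ds\le8d$. By Fatou's lemma, for almost every $s$ the numbers $e_k(s)$ are bounded along a subsequence. Along it, the slices $C_k[s]$ have bounded area and their actions tend to zero. By Propositions~\ref{prop:compact} and \ref{prop:invariance}, a further subsequence Gromov converges in $Z_2$ to a curve of finite area with image $\widehat\Gamma$, where $\Gamma$ is $X_s$-invariant.

An orbit in $\Gamma$ of minimal period $\tau\in(0,\infty]$ contributes at least $4\tau$ to this area. The periods have a positive lower bound, since $X_s$ has no zeros. So $\Gamma$ consists of finitely many closed orbits.
\end{proof}

\subsubsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:ivt}]
We abbreviate $F(C[s]\cap Z_2)$ to $F(C[s])$. Fix a large $d$ and put $N=\lfloor d^2/(2\#\bfp)\rfloor$.

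\smallskip
\noindent\textbf{Step 1:} We find a curve of degree $d$ along which $F$ changes sign $N$ times. By (ii), there are disjoint compact intervals $I_1,\dots,I_N\subset[-\delta,\delta]$, all within distance $1/d$ of $s_*$, each meeting $\cB_d$ in a non-null set. Pick $s_i^+\in I_i$. Proposition~\ref{prop:gromov}(b) gives a $d$-sequence $\{C_k\}$ whose members contain $\{s_i^+\}\times\bfp$ for all $i$.

Apply Lemma~\ref{lem:orbits} once for each interval, passing to a subsequence each time. We obtain levels $s_i^-\in I_i\cap\cB_d$ such that $C_k[s_i^-]\cap Z_2\to\widehat\Gamma_i$ with $\Gamma_i\in\cO_d(s_i^-)$. By the definition of $\cB_d$ and by (i), all large $k$ in the final subsequence satisfy
\[
F(C_k[s_i^-])<0<F(C_k[s_i^+]),\qquad i=1,\dots,N.
\]
Fix such a $k\ge d$, large enough that the gaps between the intervals exceed $8/k$.

\smallskip
\noindent\textbf{Step 2:} We select a slice of small action. Changing $s$ translates $C_k[s]$ in the $a$-direction, so $F(C_k[s])$ is continuous in $s$. It therefore vanishes at some $s_i\in I_i$. The slices $C_k[s_i]$ come from disjoint parts of $C_k$, so \eqref{eq:omega} gives
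\[
\sum_{i=1}^N\cA(C_k[s_i])\le\int_{C_k}\Omega=d .
\]
One of them, which we call $S_d$, has action at most $d/N$.

\smallskip
\noindent\textbf{Step 3:} We let $d\to\infty$. The parameter of $S_d$ tends to $(s_*,\infty)$, its action tends to zero, and $F(S_d)=0$. A subsequence of the sets $S_d\cap Z_2$ converges in $\cK(Z_2)$. By Proposition~\ref{prop:invariance} the limit is $\widehat\Lambda$ for a compact $X_{s_*}$-invariant set $\Lambda$, and $F(\widehat\Lambda)=0$ by continuity.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:proper}}\label{subsec:proper}

\subsubsection{Lines with a lowest point}

Call an $(s,k)$-curve a \emph{cup} if it has genus zero and area at most $2e^{6K}$, and $a$ attains the minimum value $0$ on it. A limit of cups in the sense of Proposition~\ref{prop:compact} is again a cup.

\begin{lem}\label{lem:lines}
For each $s\in[-\delta,\delta]$ and each finite $k$, there is a $J_k$-holomorphic line $L$ such that $L[s]\cap Z_3$ is a cup.
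\end{lem}

\begin{proof}
Fix $p\in D$. By Proposition~\ref{prop:gromov}(a), the minimum of $H$ on the line through $p$ and $q$ is a continuous function of $q\in\CP\setminus\{p\}$. It equals $3\delta$ when $q\in D$, and $-3\delta$ when $H(q)=-3\delta$. Hence $\min_LH=s$ for some line $L$. The slice $L[s]$ has genus zero and action at most $1$, and the minimum of $a$ on it is $0$.

To bound the area, put $w(a)=\chi(a)e^{-2Ka}$, where $\chi$ is smooth and non-increasing, equals $1$ for $a\le3$, and vanishes near $4$. Then $2Kw\le-w'$, and $w\lambda$ has compact support on $L[s]$. Stokes' theorem and \eqref{eq:K} give
\[
2K\int_{L[s]}w\,da\wedge\lambda\le-\int_{L[s]}w'\,da\wedge\lambda=\int_{L[s]}w\,d\lambda\le K\int_{L[s]}w\,(da\wedge\lambda+\omega).
\]
Thus $\int_{L[s]}w\,da\wedge\lambda\le\int_{L[s]}w\,\omega\le1$. Since $w\ge e^{-6K}$ on $[0,3]$, the area of $L[s]\cap Z_3$ is at most $2e^{6K}$.
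\end{proof}

\subsubsection{Vertical disks}

Let $\phi_s^t$ be the flow of $X_s$. For the parameter $(s,\infty)$, the maps $a+it\mapsto(a,\phi_s^t(y))$ are holomorphic immersions. They parameterize the leaves of the foliation spanned by $\partial_a$ and $X$. A \emph{vertical disk} is the embedded image of a small open disk under one of these maps.

\begin{lem}\label{lem:isolated}
For the parameter $(s,\infty)$, every intersection point of a cup and a vertical disk is isolated.
\end{lem}

\begin{proof}
Otherwise, by Proposition~\ref{prop:positivity}(a), an open subset of the domain of the cup maps into a leaf. Applying the same statement along paths in the domain shows that a whole component maps into that leaf. This component has zero action. By Proposition~\ref{prop:invariance}, applied to a constant sequence, its image has the form $(-r,r)\times\Lambda$. That is impossible, because $a\ge0$ on a cup.
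\end{proof}

\subsubsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
We first let $k\to\infty$ at a fixed level, and then let the level tend to $0$.

\smallskip
\noindent\textbf{Step 1:} We show that for each $\Gamma\in\cO_d(s)$, some cup $P$ in $Z_2$ with parameter $(s,\infty)$ meets $\widehat\Gamma$ in at most $d$ points. Let $\{C_k\}$ be a $d$-sequence that defines $\Gamma$, and let $L_k$ be the lines from Lemma~\ref{lem:lines}. Along a subsequence, $L_k[s]$ Gromov converges in $Z_2$ to a cup $P$. Near each of its points $\widehat\Gamma$ is a vertical disk, so $P\cap\widehat\Gamma$ is discrete by Lemma~\ref{lem:isolated}.

Suppose that it contains $d+1$ points. By Lemma~\ref{lem:persist}, so does $L_k\cap C_k$ for large $k$. Then $L_k\subseteq C_k$ by Proposition~\ref{prop:positivity}. In the limit $P\subseteq\widehat\Gamma$, which contradicts discreteness.

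\smallskip
\noindent\textbf{Step 2:} Suppose now that $s_n\to0$, $\Gamma_n\in\cO_d(s_n)$ and $\Gamma_n\to Y$. Let $P_n$ be the cup that Step 1 assigns to $\Gamma_n$. Along a subsequence, $P_n$ Gromov converges in $Z_1$ to a cup $P$ with parameter $(0,\infty)$. Choose any $d+1$ distinct points $x_i=(a_i,y_i)$ of $P$, and choose $y_{i,n}\in\Gamma_n$ with $y_{i,n}\to y_i$.

The vertical disks for $X_{s_n}$ of a fixed small radius centered at $(a_i,y_{i,n})$ lie in $\widehat\Gamma_n$. They converge smoothly to a vertical disk for $X_0$ centered at $x_i$. By Lemmas~\ref{lem:isolated} and \ref{lem:persist}, every neighborhood of $x_i$ meets $P_n\cap\widehat\Gamma_n$ for large $n$. Thus $P_n\cap\widehat\Gamma_n$ eventually has at least $d+1$ points, contrary to the choice of $P_n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Global Le Calvez--Yoccoz property}\label{sec:lcy}

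We apply Proposition~\ref{prop:ivt} to a different function $F$.

\begin{proof}[Proof of Theorem~\ref{thm:lcy}]
Countably many of the open collars $(-\delta,\delta)\times Y$ from \S\ref{subsec:neck} cover all compact regular level sets of $H$. A proper subset of a level set meets some component in a proper subset. So it suffices to fix one collar and prove the assertion for the flow of $X_s$ on $Y$, for almost every $s\in[-\delta,\delta]$.

\smallskip
\noindent\textbf{Step 1:} Let $f:Y\to[0,\infty)$ be continuous with $\max f>1$. Let $\cB(f)$ be the set of $s\in[-\delta,\delta]$ such that $f<1$ on every closed orbit of $X_s$, and no compact $X_s$-invariant set $\Lambda$ has $\max_\Lambda f=1$. We show that $\cB(f)$ is null. Define a continuous function on $\cK(Z_2)$ by
\[
F(\Xi)=-1+\sup_{(a,y)\in\Xi}\max\{0,1-|a|\}\,f(y),
\]
where the supremum over the empty set is $0$. Hypothesis (i) of Proposition~\ref{prop:ivt} holds when $\bfp$ is a single point at which $f>1$. Also $\cB(f)\subseteq\cB_d$ for every $d$. If $\cB(f)$ were not null, it would contain an essential point $s_*$, and (ii) would hold there. We would get a compact $X_{s_*}$-invariant set on which the maximum of $f$ is $1$, contrary to $s_*\in\cB(f)$.

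\smallskip
\noindent\textbf{Step 2:} Fix a countable uniformly dense family of continuous functions $Y\to[0,\infty)$. Suppose that $\Lambda\ne Y$ is a locally maximal compact $X_s$-invariant set containing all closed orbits of $X_s$. Choose an open neighborhood $U\neq Y$ of $\Lambda$ such that every compact invariant subset of $U$ lies in $\Lambda$. Some $f$ in our family satisfies $f<1$ on $\Lambda$ and $f>1$ on $Y\setminus U$. A compact invariant set on which $f\le1$ lies in $U$, hence in $\Lambda$, so the maximum of $f$ on it is not $1$. Thus $s\in\cB(f)$. The levels at which the assertion fails therefore lie in a countable union of null sets.
\end{proof}

\end{document}
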